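\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\FF{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\OO{\mathcal{O}}
\newcommand\JJ{\mathcal{J}}
\newcommand\HH{\mathcal{H}}

\title{Kodaira dimension and homology fibre bundles of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the smoothness conjecture of Fern\'andez de Bobadilla and Koll\'ar for
projective families of surfaces of general type: if the total space is smooth and
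the integral cohomology of the fibres is locally constant, then every fibre is
smooth. More precisely, a family of surfaces can only violate the conjecture if
its smooth fibres have Kodaira dimension one or are birational to bielliptic
surfaces with canonical bundle of order six, and counterexamples of both kinds
are known. The main tools are multiplier ideals, the Hodge index theorem, and
Elkies's theorem on unimodular lattices.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{FdBK}, Fern\'andez de Bobadilla and Koll\'ar conjectured that a
projective morphism \(f\colon X\to\Delta\) from a complex manifold to a disc is
smooth as soon as it is a \emph{\(\ZZ\)-homology fibre bundle}, meaning that all
the sheaves \(R^if_*\ZZ\) are locally constant. This is true for families of
curves, and whenever the critical points are isolated \cite{Mil}. Corr\^ea and
Koll\'ar \cite{CK} recently found counterexamples, and in joint work with
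Schreieder and Wang \cite{CKSWa} these are used to disprove Kotschick's
conjecture on zeros of holomorphic one-forms. Counterexamples exist already for
families of surfaces, the smooth fibres being free quotients of the product of an
elliptic curve with another curve. In the positive direction, \cite{CKSWa} rules
out certain families of surfaces over \(\PP^1\), using the work of Hao and
Schreieder \cite{HS} on one-forms on projective threefolds. That argument needs a
compact total space, while the conjecture is local on the base.

We determine for which Kodaira dimensions the conjecture holds in families of
surfaces. Write \(X_t=f^{-1}(t)\).

\begin{theorem}\label{thm:main}
Let \(X\) be a connected complex manifold of dimension three, and let
\(f\colon X\to\Delta\) be a projective morphism which is a \(\ZZ\)-homology fibre
bundle. If \(X_0\) is singular, then
\begin{enumerate}
\item \(X_0\) is not semi-log canonical, and
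\item the smooth fibres either have Kodaira dimension one, or are birational to
bielliptic surfaces whose canonical bundle has order six.
\end{enumerate}
In particular, \(f\) is smooth if its general fibre is of general type or ruled,
or if its fibres have at worst normal crossings.
\end{theorem}

Neither alternative in (2) can be dropped. The construction of
\cite[Section 2]{CKSWa} gives a bielliptic example when applied to the curves
\(y^2+x^3=t\), and an example of Kodaira dimension one when applied to the curves
\(y^2+x^5=t\). We do not decide exactly which surfaces of Kodaira dimension one
occur.

Over a curve of positive genus, a proper map with simply connected fibres is a
\(\ZZ\)-homology fibre bundle exactly when the universal cover of its total space
is homotopy equivalent to a finite CW complex \cite[Theorem 4]{CKSWb}. We
therefore obtain the following positive result on a question of Koll\'ar and
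Pardon \cite[Question 27]{KP}, whose answer in general is negative \cite{CKSWa}.

\begin{corollary}
Let \(f\colon X\to C\) be a morphism from a smooth complex projective threefold
onto a smooth curve of positive genus. Suppose that the fibres are simply
connected, and that the general fibre does not have Kodaira dimension one. If the
universal cover of \(X\) is homotopy equivalent to a finite CW complex, then
\(f\) is smooth.
\end{corollary}

The heart of Theorem \ref{thm:main} is the case where \(K_X\) is relatively nef
and the fibres are of general type. If \(X_0\) is singular, then it is singular
along curves \(Z_i\), and we estimate \(K_{X_t}^2\) from both sides in terms of
the degrees \(K_X\cdot Z_i\).

The lower bound comes from integral cohomology. The lattice \(H^2(X_t,\ZZ)\)
splits off from the cohomology of a resolution of \(X_0\), with a negative
definite complement. A short characteristic vector in this complement gives, by
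Riemann--Roch, an effective divisor, and intersecting it with \(K_X\) yields the
bound.

The upper bound comes from Hodge theory. If \(X_0\) is not semi-log canonical,
then \(\omega_X\) has no cohomology on the locus where the log canonical
threshold is attained. From this we construct a real divisor of large
self-intersection on a resolution of \(X_0\), and apply the Hodge index theorem.
Together with subadjunction, the two bounds force \(X_0\) to be semi-log
canonical.

In the semi-log canonical case, a theorem of A'Campo shows that \(X_0\) has normal
crossings. The combinatorics that remains is not contradictory in itself; its
simplest instance is the dunce hat, which appears as a dual complex in work of
Soukhanov \cite{Sou}. We exclude it by producing a nonzero effective divisor of
degree zero with respect to an ample line bundle.

\section{The proof}

We begin by making the family algebraic. After shrinking \(\Delta\), the family
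\(f\) is induced by a holomorphic map to a Hilbert scheme. This map lifts to
\(\gamma\colon\Delta\to V\), where \(V\) is the normalization of the Zariski
closure of its image. Let \(V^\circ\subset V\) be the locus of smooth fibres. As
\(V\) is normal, \(U\cap V^\circ\) is connected for a small connected
neighbourhood \(U\) of \(\gamma(0)\). The specialization map from
\(H^*(X_0,\ZZ)\) to the cohomology of the fibre is an isomorphism at some points
of \(U\cap V^\circ\), hence at all of them. By Artin approximation \cite{Art},
there is a morphism from a pointed smooth algebraic curve to \(V\) which agrees
with \(\gamma\) to high order, and which therefore meets \(V^\circ\). The induced
family has the same special fibre, and its smooth fibres are deformations of
\(X_t\). Its total space is smooth along \(X_0\), because this depends only on the
family modulo \(t^2\). The conclusions of Theorem \ref{thm:main} are unaffected by
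this replacement.

From now on, then, \(f\colon X\to B\) is a projective morphism with connected
fibres from a smooth threefold to a smooth affine curve. It is smooth away from a
point \(0\in B\), which is the divisor of a regular function \(t\), and we shrink
\(B\) around \(0\) when convenient. Let \(X_\Delta\) be the preimage of a small
disc around \(0\); it retracts onto \(X_0\). Our hypothesis is that
\begin{equation}\label{eq:hyp}
H^*(X_\Delta,X_t;\ZZ)=0
\end{equation}
for small \(t\ne0\). Let \(Z\subset X_0\) be the critical locus of \(f\), with its
reduced structure, and let \(F_x\) be the Milnor fibre at \(x\in X_0\). Up to a
shift, the groups \eqref{eq:hyp} are the hypercohomology of the complex of
vanishing cycles. This complex is supported on \(Z\), and its stalks compute the
reduced cohomology of the \(F_x\).

\begin{lemma}\label{lem:basic}
The fibre \(X_0\) is reduced and irreducible, and \(Z\) is either empty or of pure
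dimension one.
\end{lemma}

\begin{proof}
The group \(H_4(X_0,\ZZ)\) is free on the components of \(X_0\), and \([X_t]\)
specializes to the sum of these components with their multiplicities. By
\eqref{eq:hyp} this class is a generator. Hence \(X_0\) is reduced and
irreducible, and \(\dim Z\le1\). An isolated point \(x\) of \(Z\) would contribute
the direct summand \(H^2(F_x,\ZZ)\) to \eqref{eq:hyp}, and this group is nonzero
\cite{Mil}.
\end{proof}

Let \(c\in(0,1]\) be the log canonical threshold of \((X,X_0)\). By adjunction and
its inversion, \(c=1\) if and only if \(X_0\) is semi-log canonical. If \(c<1\),
the multiplier ideal \(\JJ(cX_0)\) is radical, and defines a nonempty subset
\(W\subset Z\), the union of the log canonical centres of \((X,cX_0)\).

The next lemma is a form of the known relation between multiplier ideals and the
Hodge filtration on nearby cycles \cite{Ste,BS}; see also \cite{Sch} for a
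vanishing result on the zero locus of a one-form. We include a direct proof.

\begin{lemma}\label{lem:acyclic}
Assume only that \(X_0\) is reduced and that \eqref{eq:hyp} holds with rational
coefficients. If \(c<1\), then \(H^i(W,\omega_X|_W)=0\) for all \(i\).
\end{lemma}

\begin{proof}
Let \(f'\colon X'\to B'\) be the base change given by \(t=s^N\). As \(X_0\) is
reduced, \(X'\) is normal and Gorenstein. We can choose \(N\) so that \(Nc\) is an
integer, and so that there is a projective resolution \(\rho\colon Y\to X'\), an
isomorphism away from the special fibre, for which \(g=f'\circ\rho\) is semistable
\cite{KKMS}.

The higher direct images of \(\omega_X\) and \(\omega_Y\) are torsion free
\cite{Kol86}. By duality and flat base change, the natural map
\[
R^if'_*\OO_{X'}\longrightarrow R^ig_*\OO_Y
\]
is therefore a map of locally free sheaves, whose formation commutes with base
change. It is an isomorphism away from \(0\), and we claim that it is surjective
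at \(0\). Since \(Y_0\) is projective with normal crossings,
\(H^i(Y_0,\CC)\to H^i(Y_0,\OO_{Y_0})\) is surjective. By Nakayama's lemma, the
analytic stalk of \(R^ig_*\OO_Y\) at \(0\) is generated by the images of classes
\(\alpha\in H^i(Y_\Delta,\CC)\). Given such a class, the hypothesis provides
\(\beta\in H^i(X_\Delta,\CC)\) with the same restriction to one smooth fibre, and
hence to all nearby smooth fibres. The images of \(\alpha\) and \(\beta\) in
\(R^ig_*\OO_Y\) then differ by a torsion section, so they agree. This proves the
claim.

Thus \(\mathbf{R}f'_*\OO_{X'}\cong\mathbf{R}g_*\OO_Y\). By duality and
Grauert--Riemenschneider vanishing, the sheaf \(\omega_{X'}/\rho_*\omega_Y\) has
no cohomology. On \(X\), the inclusion \(\rho_*\omega_Y\subset\omega_{X'}\)
decomposes into eigensheaves as
\[
\bigoplus_{j=0}^{N-1}\omega_X\otimes\JJ\bigl(\tfrac jNX_0\bigr)\,s^{-j}
\subset\bigoplus_{j=0}^{N-1}\omega_X\,s^{-j}.
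\]
Indeed, for a local section \(\eta\) of \(\omega_X\), the form \(\eta s^{-j}\) is
regular on \(Y\) exactly when it is locally square integrable. The summand
\(j=Nc\) of the quotient is \(\omega_X|_W\).
\end{proof}

We now bring in the integral structure. Let \(\nu\colon S\to X_0\) be a resolution
of singularities, and write \(K=\nu^*K_X\). Since \(\nu_*[S]=[X_t]\) in
\(H_4(X_\Delta,\ZZ)\), we have \(K^2=K_{X_t}^2\), and the map
\[
H^2(X_t,\ZZ)\cong H^2(X_0,\ZZ)\xrightarrow{\ \nu^*\ }H^2(S,\ZZ)
\]
preserves intersection forms. Modulo torsion, its image \(H\) is a unimodular
lattice. We thus get an orthogonal decomposition
\begin{equation}\label{eq:split}
H^2(S,\ZZ)/\text{torsion}=H\oplus M
\end{equation}
with \(M\) unimodular. The pullback of every line bundle on \(X\) lies in \(H\).

Let \(Z_i\) be the components of \(Z\). A transversal slice of \(X_0\) at a general
point of \(Z_i\) is a plane curve singularity; denote its multiplicity by
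\(m_i\ge2\) and its \(\delta\)-invariant by \(\delta_i\ge1\). Put
\(k_i=K_X\cdot Z_i\). By adjunction \(K=K_S+D\), where \(D\) is the conductor up to
exceptional curves, so that
\begin{equation}\label{eq:conductor}
\nu_*D=2\sum_i\delta_iZ_i.
\end{equation}

Recall that a vector \(w\) in a unimodular lattice is \emph{characteristic} if
\(w\cdot v\equiv v^2\pmod2\) for all \(v\). Any two such vectors are congruent
modulo \(2\). Elkies \cite{Elk} proved that a negative definite unimodular lattice
of rank \(r\) has a characteristic vector with \(w^2\ge-r\). We use this as it is
used in the Seiberg--Witten proof of Donaldson's diagonalization theorem, namely
to bound an index from below.

\begin{lemma}\label{lem:lower}
Suppose that \(K_X\) is nef over \(B\) and that \(X_t\) is of general type. Then
\[
\sum_i\delta_ik_i\le K^2.
\]
\end{lemma}

\begin{proof}
We may assume that \(Z\ne\emptyset\). As \(R^1f_*\omega_X\) is torsion free,
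\[
p_g(S)\le h^0(X_0,\omega_{X_0})=p_g(X_t).
\]
The intersection form of a smooth projective surface has \(2p_g+1\) positive
eigenvalues, so \(M\) is negative definite. Moreover \(H\) is a sub-Hodge
structure, being the image of a morphism of mixed Hodge structures, and hence so
is \(M\). Since \(M\) is negative definite, it is of type \((1,1)\).

Let \(r\) be the rank of \(M\), and choose a characteristic vector \(w\in M\) with
\(w^2\ge-r\). The class \(K\) is characteristic in \(H\), because it corresponds to
\(K_{X_t}\). Therefore \(K+w\) and \(K_S\) are both characteristic in
\eqref{eq:split}, and there is a divisor \(A\) on \(S\) with
\[
2A\equiv K_S+K+w.
\]
A smooth projective surface of signature \(\sigma\) satisfies
\(8\chi(\OO)=c_1^2-\sigma\). As \(\sigma(S)=\sigma(X_t)-r\), Riemann--Roch gives
\[
\chi(\OO_S(A))=\frac{(K+w)^2-\sigma(S)}{8}
=\chi(\OO_{X_t})+\frac{w^2+r}{8}\ge1.
\]
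Let \(L\) be the pullback to \(S\) of a relatively ample divisor on \(X\). By
\eqref{eq:conductor} we have \(2L\cdot(K_S-A)=-L\cdot D<0\), so
\(H^2(S,\OO_S(A))=0\). It follows that \(A\) is linearly equivalent to an effective
divisor. Since \(K\) is nef,
\[
0\le K\cdot A=K^2-\tfrac12K\cdot D=K^2-\sum_i\delta_ik_i.\qedhere
\]
\end{proof}

We turn to the upper bound. Suppose that \(c<1\). By Lemma \ref{lem:acyclic}, the
set \(W\) has no isolated points, so \(W=\bigcup_{i\in I}Z_i\) for some set of
indices \(I\). A union of log canonical centres is Du Bois, and in particular
seminormal \cite{KK}. In suitable analytic coordinates on \(X\), every singular
point of \(W\) is therefore a union of two or three coordinate axes. We call these
points \emph{nodes} and \emph{triple points}, and denote their numbers by \(n\) and
\(\tau\). If \(g_i\) is the geometric genus of \(Z_i\), then Lemma
\ref{lem:acyclic} gives
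\begin{equation}\label{eq:chi}
0=\chi(W,\omega_X|_W)=\sum_{i\in I}(k_i+1-g_i)-n-2\tau.
\end{equation}
If \(X_0\) were smooth, this equation would say that \(W^2=K\cdot W\). The next
proposition shows that one inequality survives, however singular \(X_0\) is along
\(W\).

\begin{proposition}\label{prop:G}
Suppose that \(c<1\). On a suitable resolution \(\nu\colon S\to X_0\) there is an
\(\RR\)-divisor \(G\) such that
\[
G^2\ge\sum_{i\in I}k_i+(6\sqrt3-10)\,\tau,
\]
and \(\nu^*L\cdot G=\sum_{i\in I}\sqrt{m_i}\,(L\cdot Z_i)\) for every divisor \(L\)
on \(X\).
\end{proposition}

\begin{proof}
We construct a modification \(h\colon\widetilde X\to X\) of complex manifolds.
First blow up each triple point \(p\) of \(W\), with exceptional divisor \(P_p\).
Then blow up the strict transform of \(W\), with the following convention: at each
node we order the two analytic branches, and blow up the first branch and then the
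strict transform of the second. These local modifications agree away from the
nodes, so they glue. Let \(E_i\) be the exceptional divisor dominating \(Z_i\). If
\(X_0'\) is the strict transform of \(X_0\), and \(\mu_p\) is the multiplicity of
\(X_0\) at \(p\), then
\begin{equation}\label{eq:fibre}
0\sim h^*X_0=X_0'+\sum_im_iE_i+\sum_p\mu_pP_p.
\end{equation}

For real numbers \(a_i\) and \(b_p\), put
\(\widetilde G=\sum a_iE_i+\sum b_pP_p\). At a given node or triple point, we write
\(a_{(j)}\) and \(m_{(j)}\) for the values of \(a_i\) and \(m_i\) on the \(j\)-th
branch. The normalization of \(Z_i\) is immersed in \(X\), with conormal bundle of
degree \(d_i=k_i+2-2g_i\). We claim that
\begin{equation}\label{eq:cubic}
\begin{split}
\widetilde G^3={}&\sum_id_ia_i^3
+\sum_{\text{nodes}}\bigl(a_{(2)}^3-3a_{(1)}a_{(2)}^2\bigr)\\
&+\sum_p\Bigl(b_p^3-3b_p\sum_{j=1}^3a_{(j)}^2+2\sum_{j=1}^3a_{(j)}^3\Bigr).
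\end{split}
\end{equation}
To see this, compute \(\widetilde G^2\) on the normalization of each exceptional
divisor. The normalization of \(E_i\) is a ruled surface, blown up once for each
first branch of \(Z_i\) at a node. Each second branch raises the degree of the
conormal bundle by one, and each branch at a triple point raises it by two. Hence
\(\widetilde G^2\cdot E_i\) is the sum of \(d_ia_i^2\) and of the terms
\[
-a_{(2)}^2,\qquad a_{(2)}^2-2a_{(1)}a_{(2)},\qquad 2a_{(j)}^2-2a_{(j)}b_p,
\]
one for each first branch, second branch, and branch at a triple point,
respectively. It does not matter here whether the branches through a point belong
to different components. The surface \(P_p\) is a plane blown up in three points,
and \(\widetilde G^2\cdot P_p=b_p^2-\sum_ja_{(j)}^2\). Adding these with
coefficients \(a_i\) and \(b_p\) gives \eqref{eq:cubic}.

Now choose
\[
a_i=\frac1{\sqrt{m_i}},\qquad
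b_p=\Bigl(\sum_{j=1}^3\frac1{m_{(j)}}\Bigr)^{1/2}.
\]
Let \(S\) be a resolution of \(X_0'\); it is a smooth Moishezon surface, hence
projective. Let \(G\) be the pullback of \(\widetilde G\) to \(S\). The formula for
\(\nu^*L\cdot G\) follows from \eqref{eq:fibre}, since
\(h^*L\cdot E_i^2=-L\cdot Z_i\) and all other products of \(h^*L\) with two
exceptional divisors vanish.

Our choice of \(b_p\) makes \(\widetilde G^2\cdot P_p=0\), so the unknown numbers
\(\mu_p\) drop out of \(G^2=\widetilde G^2\cdot X_0'\). We are left with
\begin{align*}
G^2=-\sum_im_i\,\widetilde G^2\cdot E_i
={}&-\sum_id_i+\sum_{\text{nodes}}
\Bigl(\frac{m_{(1)}}{m_{(2)}}+2\sqrt{\frac{m_{(2)}}{m_{(1)}}}-1\Bigr)\\
&+\sum_p\Bigl(2b_p\sum_{j=1}^3\sqrt{m_{(j)}}-6\Bigr).
\end{align*}
By the inequality of arithmetic and geometric means, every node contributes at
least \(2\), and every triple point at least \(6\sqrt3-6\). Finally,
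\eqref{eq:chi} says that \(\sum d_i=2n+4\tau-\sum k_i\), which gives the stated
bound.
\end{proof}

Note that \(6\sqrt3>10\), so triple points make the inequality strict. In their
absence we use the following standard form of subadjunction.

\begin{lemma}\label{lem:subadj}
Suppose that \(c<1\). For \(i\in I\), let \(s_i\) be the number of points of the
normalization of \(Z_i\) lying over singular points of \(W\). Then
\(k_i\ge2g_i-2+s_i\).
\end{lemma}

\begin{proof}
Intersections of log canonical centres are unions of log canonical centres, and a
log canonical centre is normal away from the smaller ones
\cite[Chapter 4]{Kol13}. So every singular point of \(W\) is a log canonical centre
of \((X,cX_0)\).

On a dlt modification of this pair, choose a minimal stratum \(E\) dominating
\(Z_i\), with its different \(\Gamma\), and let \(E\to C\to Z_i\) be the Stein
factorization. The divisor \(K_E+\Gamma\) is the pullback of
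\(K_X+cX_0\sim_\QQ K_X\). By \cite[Corollary 4.42]{Kol13}, every point of \(C\)
lying over a singular point of \(W\) is the image of a log canonical centre of
\((E,\Gamma)\). Let \(s\) be the number of these points, and let \(d\) be the degree
of \(C\to Z_i\). The canonical bundle formula \cite{Amb} writes the pullback of
\(K_X\) to \(C\) as the sum of \(K_C\), a nef moduli part, and an effective
discriminant which has coefficient one at these \(s\) points. (If \(E=C\), this is
just \(K_E+\Gamma\).) Together with the Riemann--Hurwitz formula, this gives
\[
d\,k_i\ge2g(C)-2+s\ge d\,(2g_i-2+s_i).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:lc}
If \(K_X\) is nef over \(B\) and \(X_t\) is of general type, then \(c=1\).
\end{proposition}

\begin{proof}
Suppose that \(c<1\), and let \(G\) be the divisor of Proposition \ref{prop:G}. We
have \(K^2>0\) and \(k_i\ge0\) for all \(i\).

Assume first that \(\tau=0\). Then \(\sum_{i\in I}s_i=2n\), so \eqref{eq:chi} and
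Lemma \ref{lem:subadj} give
\[
0=\sum_{i\in I}\bigl(k_i+1-g_i-\tfrac12s_i\bigr)\ge\frac12\sum_{i\in I}k_i.
\]
Hence \(k_i=0\) for all \(i\in I\), so that \(K\cdot G=0\) and \(G^2\ge0\). By the
Hodge index theorem, \(G\) is numerically trivial. This is impossible, since
\(\nu^*L\cdot G>0\) for \(L\) relatively ample.

Assume now that \(\tau>0\). We claim that \(\delta_i\ge m_i\) for all \(i\in I\). For
\(m_i\ge3\) this follows from \(\delta_i\ge m_i(m_i-1)/2\). If \(m_i=2\), the
transversal singularity is \(x^2+y^q=0\), and its log canonical threshold
\(1/2+1/q\) equals \(c\). Thus \(q\ge3\), and the claim holds unless \(q=3\) and
\(c=5/6\).

If \(c=5/6\), the transversal singularity along every component of \(W\) is an
ordinary cusp, because multiplicity three or more would force \(c\le2/3\). At a
triple point of \(W\), the function \(t\) vanishes to order two along the three
coordinate axes, so
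\[
t=\lambda xyz+(\text{terms of degree at least four}).
\]
If \(\lambda\ne0\), the transversal singularities along the axes are nodes. If
\(\lambda=0\), then \(c\le3/4\). Both are contradictions, and the claim follows.

The Hodge index theorem, the Cauchy--Schwarz inequality, the claim, and Lemma
\ref{lem:lower} now give
\[
K^2\,G^2\le\Bigl(\sum_{i\in I}\sqrt{m_i}\,k_i\Bigr)^2
\le\Bigl(\sum_{i\in I}m_ik_i\Bigr)\Bigl(\sum_{i\in I}k_i\Bigr)
\le K^2\sum_{i\in I}k_i.
\]
But \(G^2>\sum_{i\in I}k_i\) by Proposition \ref{prop:G}.
\end{proof}

It remains to understand semi-log canonical fibres. Here the Kodaira dimension
plays no role.

\begin{lemma}\label{lem:nc}
Suppose that \(c=1\) and \(Z\ne\emptyset\). Then \(X_0\) has normal crossings. Let
\(\tau\) be the number of its triple points, and let \(s_i\) be the number of
branches of \(Z_i\) at triple points. Then \(Z\) has exactly \(\tau\) components, all
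of them rational, and at least one \(s_i\) is odd.
\end{lemma}

\begin{proof}
Write \(e\) for the topological Euler characteristic. The Lefschetz number of the
monodromy on \(X_t\) is the integral over \(X_0\), with respect to \(e\), of the
Lefschetz numbers of the local monodromies. The latter are \(1\) at smooth points
and \(0\) at critical points, by A'Campo's theorem \cite{AC73,AC75}. As the
monodromy acts trivially on \(H^*(X_t,\ZZ)\), we get
\(e(X_t)=e(X_0\setminus Z)\). On the other hand, \(e(X_t)\) is equal both to
\(e(X_0)\) and to the integral of \(e(F_x)\) over \(X_0\). Therefore
\begin{equation}\label{eq:euler}
e(Z)=0\qquad\text{and}\qquad\int_Ze(F_x)\,de=0.
\end{equation}

A non-isolated semi-log canonical surface singularity in a smooth threefold is
analytically defined by one of the polynomials
\[
xy,\qquad xyz,\qquad x^2+y^2z,\qquad xyz+x^p,\qquad xyz+x^p+y^q,
\]
with \(p\ge2\) and \(q\ge3\); see \cite[Theorem 4.21]{KSB} and \cite{LR}. These are
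weighted homogeneous with positive weights, so their Milnor fibres are their
affine level sets. Separating the loci \(xy\ne0\) and \(xy=0\), one finds the Euler
characteristics \(0\), \(0\), \(2\), \(p\) and \(p+q\). The last three types occur at
only finitely many points, so by \eqref{eq:euler} they do not occur at all.

Now take vanishing cycles with coefficients in \(\FF_2\). There are two cohomology
sheaves, \(\HH^1\) and \(\HH^2\). The sheaf \(\HH^2\) has stalk \(\FF_2\) at each
triple point and vanishes elsewhere. The sheaf \(\HH^1\) is constant with stalk
\(\FF_2\) on the smooth locus of \(Z\). At a triple point, where
\(F_x\simeq(\CC^*)^2\), restriction to the three branches identifies its stalk with
the vectors of sum zero in \(\FF_2^3\). Since the hypercohomology vanishes,
\[
H^0(Z,\HH^1)=0\qquad\text{and}\qquad H^0(Z,\HH^2)\cong H^2(Z,\HH^1).
\]
The second statement says that \(Z\) has \(\tau\) components. As
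\(0=e(Z)=\sum(2-2g_i)-2\tau\), they are all rational.

Consider the square matrix whose entry in row \(p\) and column \(i\) is the number
of branches of \(Z_i\) at the triple point \(p\). Its kernel modulo \(2\) is
\(H^0(Z,\HH^1)=0\), so it is invertible modulo \(2\). The sum of its rows, which is
the vector \((s_i)\), is therefore nonzero modulo \(2\).
\end{proof}

\begin{proposition}\label{prop:slc}
If \(K_X\) is nef over \(B\) and \(c=1\), then \(f\) is smooth.
\end{proposition}

\begin{proof}
Suppose not, and keep the notation of Lemma \ref{lem:nc}. Take for \(S\) the
normalization of \(X_0\), which is smooth. The conductor \(D=\nu^{-1}(Z)\) is a nodal
curve with \(3\tau\) nodes, and its normalization is an \'etale double cover of the
normalization of \(Z\). So over each \(Z_i\) there lie two immersed rational curves
\(D_i'\) and \(D_i''\), both mapping birationally onto \(Z_i\).

Let \(n_i'\) and \(n_i''\) be the degrees of the normal bundles of these two
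immersions. The function \(t\) defines a section of the tensor product of the two
conormal bundles, with simple zeros exactly at the \(s_i\) points over triple
points. This gives the usual triple point formula \(n_i'+n_i''=-s_i\). Since
\(\sum s_i=3\tau\), we obtain
\[
D^2=-3\tau+6\tau=3\tau,\qquad K_S\cdot D=\sum_i(s_i-4)=-\tau,\qquad
K\cdot D=2\tau.
\]
The Hodge index theorem gives \(K^2\le4\tau/3\), and so
\[
K\cdot K_S=K^2-2\tau<0.
\]
As \(K\) is nef, \(S\) is birationally ruled. On an irrational ruled surface all
rational curves lie in fibres, which would give \(D^2\le0\). Hence \(S\) is
rational.

Let \(\varepsilon\in M\) be the component of \(K_S\) in the decomposition
\eqref{eq:split}. It is the class of an integral divisor, and
\(K_S\cdot\varepsilon=\varepsilon^2\), so \(\chi(\OO_S(\varepsilon))=1\). Moreover
\(H^2(S,\OO_S(\varepsilon))=0\), because \(K\cdot(K_S-\varepsilon)<0\). Thus
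\(\varepsilon\) is effective. But \(\nu\) is finite, so \(H\) contains an ample class,
and \(\varepsilon\) is orthogonal to it. Therefore \(\varepsilon=0\).

On the other hand, \(D_i'-D_i''\) lies in \(M\), since \(\nu_*(D_i'-D_i'')=0\), and
\[
\varepsilon\cdot(D_i'-D_i'')=K_S\cdot(D_i'-D_i'')=n_i''-n_i'\equiv s_i\pmod2.
\]
This contradicts the fact that some \(s_i\) is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that \(Z\ne\emptyset\). We argue by induction on \(b_2(X_t)\).

Assume first that \(K_X\) is nef over \(B\). Then \(c<1\) by Proposition
\ref{prop:slc}, and \(\kappa(X_t)\in\{0,1\}\) by Proposition \ref{prop:lc}. Suppose
that \(\kappa(X_t)=0\), and let \(\ell\in\{1,2,3,4,6\}\) be the order of
\(\omega_{X_t}\). The value \(6\) occurs only for bielliptic surfaces, so we have to
exclude that \(\ell\) is a power \(p^j\) of a prime, with \(j\ge0\). As \(X_0\) is
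reduced and irreducible, \(\omega_X^{\otimes\ell}\) is trivial after shrinking \(B\).
Let \(X^\sharp\to X\) be the associated \'etale cyclic cover, which has trivial
canonical bundle. The regular representation of \(\ZZ/p^j\) over \(\FF_p\) is an
iterated extension of trivial representations. Hence \eqref{eq:hyp} holds for
\(X^\sharp\) with coefficients in \(\FF_p\), and so with coefficients in \(\QQ\).
Lemma \ref{lem:acyclic} then says that the structure sheaf of the preimage of \(W\)
has no sections, which is absurd.

Assume now that \(K_X\) is not nef over \(B\). As in \cite{HS}, we use Mori's
classification \cite[Theorems 3.3 and 3.5]{Mor} of the extremal contractions
\(\phi\colon X\to X_1\), here over \(B\). No divisor can be contracted to a point by a
birational \(\phi\), since the fibres of \(f\) are irreducible. There remain three
cases.

Suppose that \(X_1\) is smooth and \(\phi\) is the blow-up of a smooth curve \(C\).
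This curve dominates \(B\), again because the fibres of \(f\) are irreducible. By the
blow-up formula for integral cohomology, \(X_1\to B\) and \(C\to B\) are both
\(\ZZ\)-homology fibre bundles. In particular \(C\to B\) is \'etale, so \(X_1\to B\) is
smooth along \(C\). The special fibres of \(X\) and \(X_1\) thus have the same
singularities, and we conclude by induction.

Suppose that \(\phi\) is a conic bundle over a smooth surface \(X_1=\Sigma\). The
fibre \(\Sigma_0\) is reduced and irreducible. As \(\QQ_\Sigma\) is a direct summand
of \(\mathbf{R}\phi_*\QQ_X\), the fibres of \(\Sigma\to B\) have constant Betti
numbers, and hence \(\Sigma\to B\) is smooth. In suitable analytic coordinates
\((u,v)\) on \(\Sigma\), the conic bundle is given near a singular fibre by
\[
xy+uz^2=0\qquad\text{or}\qquad x^2+uy^2+vz^2=0;
\]
see \cite{Sar}. If \(\Sigma_0\) is not contained in the discriminant, these equations
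show that \(Z\) is finite, contrary to Lemma \ref{lem:basic}. Otherwise they show
that the singularities of \(X_0\) are double normal crossing points and pinch
points. Then \(c=1\) and \(X_0\) has no triple points, contrary to Lemma
\ref{lem:nc}.

Suppose finally that \(\phi=f\) is a del Pezzo fibration. The local system
\(R^2f_*\ZZ\) has finite monodromy. After a finite \'etale base change, we may
therefore assume that the relative Picard number equals \(b_2(X_t)\). If this is at
least two, there is an extremal contraction of one of the two previous types.
Otherwise \(X_t\cong\PP^2\). As \(R^1f_*\OO_X=R^2f_*\OO_X=0\), the hyperplane class
extends by \eqref{eq:hyp} to a line bundle \(L\) on \(X_\Delta\) with
\(L^{\otimes3}\cong\omega_X^{-1}\). Its restriction to the integral surface \(X_0\)
is ample of degree one, and has at least three independent sections by
semicontinuity. By the theorem of Kobayashi and Ochiai \cite{KO}, this implies
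\(X_0\cong\PP^2\), contradicting \(Z\ne\emptyset\).
\end{proof}

\end{document}
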